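\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\Sym}{\mathrm{Sym}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title{On multiple planes and the Kodaira dimension of Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that extending covers of the line to covers of the plane bounds
the Kodaira dimension of the Hurwitz space in the next genus. We deduce
that all gonality loci in genus $16$ are uniruled, and that the Hurwitz
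spaces $\sH_{12,11}$, $\sH_{14,9}$ and $\sH_{16,9}$ are not of general
type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f:C\to\P^1$ be a simply branched cover of degree $k$ and genus
$g$, and let $\sH_{g,k}$ be the Hurwitz space of such covers. An
\emph{extension} of $f$ is a finite cover of $\P^2$, classically called
a multiple plane, which restricts to $f$ over a line. In this article
we show that extensions of the general member of $\sH_{g,k}$ constrain
the birational type of $\sH_{g+1,k}$.

The search for extensions is the analogue, for covers, of the problem
which motivates the work of Ciliberto, Dedieu and Mendes Lopes
\cite{CDM}: to find the surfaces having a given curve as a hyperplane
section. For a general curve, the existence of a surface on which it
moves is a question on the birational geometry of moduli spaces. It is
known that $\sM_g$ is unirational for $g\leq14$ (see \cite{Ve}),
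rationally connected for $g=15$ \cite{BV}, and uniruled for $g=16$
\cite{FV}, whereas $\sM_{19}$ is of general type \cite{F2}. Less is
known about Hurwitz spaces. They are unirational for $k\leq5$ (see
\cite{AC}), for $k=6$ and $g\leq28$ \cite{Ge}, and in several cases
with $k=7,8$ and $g\leq14$ (see \cite{Ve,ST,KT}). Moreover
$\sH_{15,9}$ is uniruled \cite{BV}.

Our main result is the following criterion (see Theorem
\ref{thm:main}). Assume that the general member of $\sH_{g,k}$ has an
irreducible $p$-dimensional family of non-trivial extensions. Then the
Kodaira dimension of $\sH_{g+1,k}$ is at most its dimension minus two,
and $\sH_{g+1,k}$ is uniruled if $p\geq1$. No assumption is made on the
singularities of the extensions.

In Section \ref{S:nets} we explain how a Gorenstein surface containing
$C$ gives an extension. We apply this to $K3$ surfaces and to complete
intersections of two cubics in Section \ref{S:low}, and to complete
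intersections of four quadrics in Section \ref{S:15}. We obtain that
\[
 \sH_{12,k}\ \ (7\leq k\leq10),\qquad \sH_{16,7},\qquad \sH_{16,8}
\]
are uniruled, and that
\[
 \sH_{12,11},\qquad \sH_{14,9},\qquad \sH_{16,9}
\]
are not of general type (see Theorems \ref{thm:12}, \ref{thm:14} and
\ref{thm:16}). In particular the uniruledness of $\sM_{16}$ extends to
all of its gonality loci. Moreover, by a lower bound due to Farkas, the
generically finite cover $\sH_{16,9}$ of $\sM_{16}$ has intermediate
Kodaira dimension (see Corollary \ref{cor:16}).

The idea of gluing two base points of a pencil of curves, in order to
sweep out a boundary divisor in the next genus, is due to Farkas and
Verra \cite{FV}. They apply it to $\sM_{16}$, using the surfaces of
Bruno and Verra \cite{BV}; see also \cite{AB}. Our statement on
$\sH_{16,9}$ uses the same rational curves. In \cite{FV} it is
necessary to show that all members of the pencil are nodal. We avoid
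this by smoothing the new node simultaneously on all members, however
singular they are. This is what allows us to treat curves of special
gonality, for which we do not know that the surfaces are smooth.

Let us also say what is not achieved here. We do not determine the
exact Kodaira dimension of the three spaces in the second list, and the
method gives nothing on $\sM_{17}$ or $\sM_{18}$.

\section{Setup and notation}\label{S:setup}

\subsection{Hurwitz spaces}
We work over $\C$. We fix integers $g\geq3$ and $k\geq5$, and set
$n=2g+2k-2$. A \emph{simple cover} is a degree $k$ morphism
$f:C\to\P^1$ with $n$ distinct branch points, where $C$ is a smooth
connected curve of genus $g$. Its monodromy group is $\mathfrak S_k$.
We set $A=f^*\O_{\P^1}(1)$.

The space $\sH_{g,k}$ parametrizes simple covers up to isomorphisms of
source and target. It is irreducible of dimension $n-3$, and for its
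general member the curve $C$ has no non-trivial automorphisms. The
Kodaira dimension $\kappa$ of a variety always means that of a smooth
projective model.

\subsection{Extensions}\label{s:ext}
An \emph{extension} of $f$ consists of a finite morphism
$\pi:X\to\P^2$, with $X$ a normal irreducible surface, and a line
$\ell$ such that $\pi^{-1}(\ell)\to\ell$ is isomorphic to $f$. The
branch divisor $B$ of $\pi$ cuts out that of $f$ on $\ell$, so it is
reduced of degree $n$. The extension is \emph{trivial} if the preimage
of a general line is isomorphic to $C$ as a curve.

We say that \emph{$\sH_{g,k}$ has a $p$-dimensional family of
extensions} if there is an algebraic family of non-trivial extensions,
parametrized by an irreducible variety $T$, such that:
\begin{enumerate}
\item[(i)] the natural map $T\to\sH_{g,k}$ is dominant, and its general
fibre is irreducible of dimension $p$;
\item[(ii)] each isomorphism class of extensions occurs only finitely
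many times.
\end{enumerate}

\subsection{Nodal covers}\label{s:nodal}
Let $\Delta$ be the space of pairs $(f,\{x,y\})$, with $f\in\sH_{g,k}$
and $x,y$ distinct points of an unramified fibre of $f$. It is
irreducible of dimension $n-2$. By gluing $x$ to $y$ one gets a cover
by an irreducible curve of arithmetic genus $g+1$, with one node.

The node can be smoothed as follows. Choose an affine coordinate $u$ on
$\P^1$ with $f(x)=f(y)=\infty$, and $\rho>0$ such that all branch points
satisfy $|u|<\rho$. The cover is trivial over the disc $|u|>\rho$. For
$|q|<\rho^{-2}$, replace the two sheets through $x$ and $y$ by the
double cover
\begin{equation}\label{eq:plumb}
 w^2=u^{-2}-q
\end{equation}
of this disc, which splits near the boundary. We obtain a cover $f_q$,
whose branch points are those of $f$ and the roots of $qu^2=1$. For
$q\neq0$ it belongs to $\sH_{g+1,k}$, and $f_0$ is the nodal cover.

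Thus $\sH^+=\sH_{g+1,k}\cup\Delta$ is a smooth Deligne--Mumford stack,
on which local coordinates are given by the branch divisor modulo
$\mathrm{PGL}_2$. It contains $\Delta$ as a smooth divisor, with local
equation $q=0$. Local statements on $\sH^+$ refer to \'etale charts.

\section{Some preliminary results}\label{S:prelim}

In this section and the next one, we assume that $\sH_{g,k}$ has a
$p$-dimensional family of extensions, parametrized by $T$.

\begin{lem}\label{l:branch}
Let $(\pi,\ell)$ be the extension given by a general point of $T$. Then:
\begin{enumerate}
\item[(i)] the branch curve $B$ is irreducible, of class $c\geq3$;
\item[(ii)] the preimage of a general tangent line to $B$ is an
irreducible curve with one node.
\end{enumerate}
\end{lem}

\begin{proof}
(i) First, the monodromy of $\sH_{g,k}$ on the $n$ branch points is the
full symmetric group. Indeed, consider a cover with local monodromies
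\[
 (1\,2),\ldots,(1\,2),\ (2\,3),(2\,3),\ \ldots,\ (k-1\ k),(k-1\ k).
\]
Two consecutive entries are never disjoint. So the cube of each
elementary braid fixes this cover, and it exchanges two consecutive
branch points.

As the general fibre of $T\to\sH_{g,k}$ is irreducible, the monodromy
of any dense open subset of $T$ on $B\cap\ell$ is also $\mathfrak S_n$.
It preserves the partition of $B\cap\ell$ given by the components of
$B$. Hence $B$ is either irreducible or a union of $n$ lines. In the
latter case, by triple transitivity, either all the lines are
concurrent or no three are. If they are concurrent, the extension is
trivial. If no three are, then $\pi_1(\P^2\setminus B)$ is abelian by
Zariski's theorem, and cannot surject onto $\mathfrak S_k$. So $B$ is
irreducible. It is not a conic, hence neither is its dual, and
$c\geq3$.

(ii) A general tangent line avoids the singular points of $B$, is
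simply tangent at one point, and is transverse elsewhere. So its
preimage is a connected curve with one node, lying in the smooth locus
of $X$. Assume it is the union of two components $C_1,C_2$, of degrees
$k_1\leq k_2$ over the line. Then $C_1\cdot C_2=1$ and $C_i^2=k_i-1$.
The index theorem gives $(k_1-1)(k_2-1)\leq1$, hence $k_1=1$ because
$k\geq5$. Thus $C_1$ is a smooth rational curve with $C_1^2=0$. It is a
fibre of a ruling on a desingularization of $X$, and the preimages of
$\ell$ and of a general line are sections of this ruling. So the
extension is trivial, a contradiction.
\end{proof}

We now construct rational curves in $\Delta$. Take a general extension
in our family, a general point $o\in\ell$, and two distinct points
$x,y\in\pi^{-1}(o)$. Choose coordinates $(t_0:t_1:u)$ such that
$o=(0:0:1)$ and $B$ has equation
\begin{equation}\label{eq:B}
 u^n+a_2(t_0,t_1)u^{n-2}+\cdots+a_n(t_0,t_1)=0,\qquad \deg a_j=j.
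\end{equation}
Only finitely many lines meet $B$ in a single point, so the forms $a_j$
have no common zero. We let $W$ be a smooth irreducible variety
parametrizing such data, and dominating the space of choices of the
extension and of $o$.

For $v\in W$ and $t=(t_0:t_1)\in\P^1$, let $\ell_t$ be the
corresponding line through $o$. We call $t$ \emph{good} if $\ell_t$ is
transverse to $B$. In that case the cover $\pi^{-1}(\ell_t)\to\ell_t$,
together with $\{x,y\}$, is a point $\gamma(v,t)$ of $\Delta$. The
rational map
\[
 \gamma:W\times\P^1\dashrightarrow\Delta
\]
is dominant, because $\ell$ is one of the lines $\ell_t$. The maps
$\gamma_v=\gamma(v,\cdot)$ are not constant, by Lemma \ref{l:branch}.

\begin{lem}\label{l:slice}
For general $v\in W$, there is a germ of complex submanifold
$V\subset W$ at $v$, of dimension $n-3$, such that the Jacobian
determinant $J$ of $\gamma|_{V\times\P^1}$ does not vanish identically
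on $\{v\}\times\P^1$. If $p\geq1$, one can choose $V$ so that $J$
vanishes at $(v,t_*)$ for some good $t_*$.
\end{lem}

\begin{proof}
Each vector of $T_vW$ gives a normal vector field along $\gamma_v$,
defined at the good points where $\gamma_v$ is an immersion. Since
$\gamma$ is dominant, these fields span the normal space, of dimension
$n-3$, at a general point. This proves the first assertion.

The map $\gamma_v$ determines $(a_j)$ up to a substitution
$a_j\mapsto\alpha^ja_j$, with $\alpha$ an algebraic function of $t$.
Since the $a_j$ have no common zero, $\alpha$ has neither zeros nor
poles, so it is constant. Therefore $\gamma_v$, together with the value
of $t$ corresponding to $\ell$, determines $(B,\ell,o)$ up to
projectivities. It then determines the extension and $o$ up to finitely
many choices. These data depend on $n-2+p$ parameters. So the maps
$\gamma_v$, up to automorphisms of $\P^1$, depend on at least $n-3+p$
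parameters. Assume $p\geq1$. There are two cases.

Suppose first that the image curves depend on at least $n-2$
parameters. Then the above normal fields form a vector space of
dimension at least $n-2$. So one of them is non-zero and vanishes at a
given general point $t_*$. Complete it to $n-3$ fields which are
independent at some other point, and take $V$ tangent to the
corresponding vectors.

Otherwise, $\gamma_v$ moves in a family of pairwise non-isomorphic
covers of one and the same curve. There are only finitely many covers
with given degree and branch locus, so some branch point moves. Hence,
for general $v$, the map $\gamma_v$ is ramified at a point $t_*$ which
lies over a general point of the image curve. This $t_*$ is good:
indeed, the $a_j$ have no common zero, so the roots of \eqref{eq:B} at
$t_*$ form the branch divisor of the cover $\gamma_v(t_*)\in\Delta$.
Then $J$ vanishes at $(v,t_*)$ for every choice of $V$.
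\end{proof}

\section{Extensions and pluricanonical forms}\label{S:main}

\begin{thm}\label{thm:main}
Assume that $\sH_{g,k}$ has a $p$-dimensional family of extensions.
Then:
\begin{enumerate}
\item[(i)] $\kappa(\sH_{g+1,k})\leq\dim\sH_{g+1,k}-2$;
\item[(ii)] if $p\geq1$, then $\sH_{g+1,k}$ is uniruled.
\end{enumerate}
\end{thm}

Let $Y$ be a smooth projective model of $\sH_{g+1,k}$. Let $v$ and $V$
be as in Lemma \ref{l:slice}, with $V$ a small polydisc, and set
$R=\{v\}\times\P^1$. The proof rests on a neighbourhood of $R$ with
trivial canonical bundle, which maps meromorphically to $Y$.

Consider the total space of $\O_{\P^1}(-2)$, with homogeneous
coordinates $(t_0,t_1,q)$ of weights $(1,1,-2)$. In the affine
coordinates $(t,q)$ and $(t',q')=(1/t,qt^2)$ one has
$dt\wedge dq=-dt'\wedge dq'$. So its product with $V$ has a nowhere
vanishing holomorphic form $\Omega$ of top degree.

\begin{lem}\label{l:Phi}
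There are a neighbourhood $N$ of the zero section $V\times\P^1$ in this
product, and a meromorphic map $\Phi:N\dashrightarrow Y$, with the
following properties:
\begin{enumerate}
\item[(i)] near $(v,t,0)$, for $t$ good, $\Phi$ is given by a
holomorphic map to $\sH^+$ which extends $\gamma$, and for which the
pull-back of $\Delta$ is the reduced divisor $q=0$;
\item[(ii)] there are $c$ disjoint divisors $N_1,\ldots,N_c$ in $N$,
each meeting $R$ transversally at one point, which is not good, such
that near $N_i\setminus\{q=0\}$ the map $\Phi$ is given by a holomorphic
map to $\sH^+$ sending $N_i$ into $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize $|t_0|^2+|t_1|^2=1$. Since \eqref{eq:B} is monic in $u$, its
roots are bounded uniformly on $V\times\P^1$. So the smoothing
\eqref{eq:plumb} is defined for all good $t$ and all $|q|<\epsilon$,
with $\epsilon$ independent of the point of $V\times\P^1$. The equation
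$qu^2=1$ is homogeneous for our weights. We thus obtain $\Phi$ on the
complement of an analytic subset in $N=\{|q|<\epsilon\}$, and (i) holds.
In particular $\Phi$ is a local isomorphism at a general point.

Every rational function on $Y$ is algebraic over the field generated by
the coefficients of the branch divisor. Its pull-back by $\Phi$ is
therefore single-valued, meromorphic outside an analytic subset, and
algebraic over the field of meromorphic functions on $N$. After clearing
denominators it is locally bounded, so it is meromorphic on $N$ by
Riemann's extension theorem. Hence $\Phi$ is meromorphic.

Finally, the $c$ tangent lines to $B$ through $o$ give $c$ disjoint
sections of $V\times\P^1\to V$. Let $N_i$ be their preimages in $N$.
Over such a line the cover is irreducible with one node, by Lemma
\ref{l:branch}, and this node lies away from the disc where we perform
\eqref{eq:plumb}. So for $q\neq0$ we get an irreducible cover of
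arithmetic genus $g+1$, with one node and otherwise simple branching.
This is a point of $\Delta$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H$ be a general very ample divisor on $Y$, so that its pull-back to
$\sH^+$ does not contain $\Delta$. Let $s$ be a non-zero section of
$mK_Y+rH$, with $m>0$ and $r\geq0$. We view it as an $m$-canonical form
with poles bounded by $rH$. A meromorphic map from a manifold to $Y$ is
holomorphic in codimension one. So the pull-backs of $s$ to $\sH^+$ and
to $N$ have poles bounded by $r$ times the pull-back of $H$.

Let $a\geq0$ be the order of vanishing of $s$ along $\Delta$. Choose $v$
so that $\gamma_v$ is contained neither in the pull-back of $H$, nor in
any other component of the divisor of $s$ on $\sH^+$ than $\Delta$.
Write
\[
 \Phi^*s=\bigl(q^aG+O(q^{a+1})\bigr)\,\Omega^m .
\]
By Lemmas \ref{l:slice} and \ref{l:Phi}, (i), the restriction $G|_R$ is
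not identically zero. Since $q$ has weight $-2$, it is a meromorphic
section of $\O_R(2a)$. We now bound its orders from below. In what
follows $b$ is a constant which depends on $v$, $V$ and $H$, but not on
$s$, $m$ or $r$.
\begin{enumerate}
\item[(a)] The poles of $G|_R$ lie in the finite set $R\cap\Phi^*H$, and
have order at most $br$.
\item[(b)] The form $s$ vanishes to order $a$ along the irreducible
divisor $\Delta$, and $\Phi$ sends $N_i$ into $\Delta$. So $G|_R$ has
order at least $a-br$ at each of the $c$ points $R\cap N_i$.
\item[(c)] At a good point of the zero section, the Jacobian of $\Phi$
is $J$ times a unit. So $G|_R$ has order at least $m-br$ at every good
zero of $J$.
\end{enumerate}
Set $e=1$ if $p\geq1$, and $e=0$ otherwise. The orders of $G|_R$ add up
to $2a$. After enlarging $b$, we obtain
\begin{equation}\label{eq:key}
 (c-2)\,a+e\,m\leq b\,r .
\end{equation}

(i) Take $r=0$. As $c\geq3$, we get $a=0$, and so $G|_R$ is constant.
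Thus no pluricanonical form of $Y$ vanishes along $\Delta$. It follows
that restriction embeds the field of ratios of pluricanonical forms
into $\C(\Delta)$. Every function in the image is constant along the
general curve $\gamma_v$, and these curves cover $\Delta$. Hence
$\kappa(Y)\leq\dim\Delta-1=\dim Y-2$.

(ii) If $Y$ is not uniruled, then $K_Y$ is pseudo-effective
\cite{BDPP}. So there is a sequence of non-zero sections $s_i$ of
$m_iK_Y+r_iH$ with $r_i/m_i\to0$. For very general $v$, the inequality
\eqref{eq:key} holds for all the $s_i$ with the same constant $b$. This
is impossible if $e=1$.
\end{proof}

\section{Extensions from surfaces containing the curve}\label{S:nets}

The following construction uses linear systems of generalized divisors,
in the sense of Hartshorne \cite{Ha}.

\begin{prop}\label{p:net}
Let $f:C\to\P^1$ be a simple cover, where $C$ has no non-trivial
automorphisms. Let $S\supset C$ be a projective Gorenstein scheme of
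pure dimension $2$, with $h^0(\O_S)=1$ and $h^1(\O_S)=0$. Assume that:
\begin{enumerate}
\item[(a)] $S$ is smooth at the general point of $C$;
\item[(b)] the component $S_0$ of $S$ which contains $C$ is not
birational to $C\times\P^1$;
\item[(c)] $\omega_C\otimes\omega_S^{-1}\cong A(D)$, with $D$ an
effective divisor.
\end{enumerate}
Then $(S,D)$ defines a non-trivial extension of $f$. This extension
determines $D$ up to finitely many choices.
\end{prop}

\begin{proof}
Let $\sI$ be the ideal of $C$ in $S$, and $\sF=\mathcal Hom(\sI,\O_S)$.
For $\sigma\in H^0(\sF)$ close to the inclusion $\iota$, the map
$\sigma:\sI\to\O_S$ is injective, and the subschemes $C_\sigma$ defined
by $\sigma(\sI)$ form a flat family. So they are smooth connected curves
of genus $g$. Dualizing, we get exact sequences
\begin{equation}\label{eq:dual}
 0\to\O_S\xrightarrow{\ \sigma\ }\sF\to
 \omega_{C_\sigma}\otimes\omega_S^{-1}\to0 .
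\end{equation}
For $\sigma=\iota$, the pencil $|A|+D$ defined by $f$ lifts to a
subspace $U\subset H^0(\sF)$ of dimension $3$, containing $\iota$. The
cokernel of $U\otimes\O_S\to\sF$ is isomorphic to $\O_D$. Hence, for
$\sigma\in U$ close to $\iota$, the curve $C_\sigma$ contains $D$, and
$U/\langle\sigma\rangle$ is a pencil on $C_\sigma$ with base divisor $D$
and moving part of degree $k$.

On the smooth locus of $S$ the sheaf $\sF$ is invertible, and $C_\sigma$
is the divisor of $\sigma$. So $U$ defines a dominant rational map
$S_0\dashrightarrow\P^2$ of degree $k$. Let $\pi:X\to\P^2$ be the
normalization of $\P^2$ in $\C(S_0)$. The preimage of a general line is
isomorphic to some $C_\sigma$, so it has genus $g$. Let $\ell$ be the
line given by $\iota$. Since $C$ has degree $k$ over $\ell$, the curve
$\pi^{-1}(\ell)$ is integral with normalization $C$. It has arithmetic
genus $g$, so it equals $C$. Thus $(\pi,\ell)$ is an extension of $f$.

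Consider the pencil of lines through a general point of $\ell$. If the
corresponding fibration were isotrivial, it would be birationally a
product, as $C$ has no automorphisms. This is excluded by (b), so the
extension is not trivial. Moreover the fibration has only finitely many
sections, by the theorem of Manin and Grauert. Each point of $D$ lies on
all the curves $C_\sigma$, hence gives a section. So the support of $D$
lies in a finite subset of $C$ determined by the extension.
\end{proof}

To check (b) we shall use the following observation. If $S$ is a
complete intersection, a general hyperplane section $\Gamma_0$ of $S_0$
is an integral subcurve of the hyperplane section $\Gamma$ of $S$, and
so
\begin{equation}\label{eq:genus}
 p_a(\Gamma_0)=h^0(\omega_{\Gamma_0})\leq h^0(\omega_\Gamma)=p_a(\Gamma).
\end{equation}
If (b) fails, then $\Gamma_0$ dominates $C$.

\section{Extensions in genus 11 and 13}\label{S:low}

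\begin{thm}\label{thm:12}
The space $\sH_{12,k}$ is uniruled for $7\leq k\leq10$. The space
$\sH_{12,11}$, of dimension $41$, has Kodaira dimension at most $39$.
\end{thm}

\begin{proof}
Let $7\leq k\leq11$, and let $f\in\sH_{11,k}$ be general. Then $C$ has
general moduli, and $\dim|K_C-A|=11-k$. By Mukai \cite{Mu}, the curve
$C$ is a hyperplane section of a unique $K3$ surface $S$. Proposition
\ref{p:net} applies to $S$ and to any $D\in|K_C-A|$. So $\sH_{11,k}$ has
an $(11-k)$-dimensional family of extensions, and we conclude by
Theorem \ref{thm:main}.
\end{proof}

\begin{thm}\label{thm:14}
The space $\sH_{14,9}$, of dimension $41$, has Kodaira dimension at most
$39$.
\end{thm}

\begin{proof}
Let $f\in\sH_{13,9}$ be general. Then $L=K_C-A$ is a general $g^4_{15}$
on a general curve. It is very ample \cite{EH}, and $C\subset\P^4$ has
maximal rank \cite{La}. Since $h^0(2L)=18$ and $h^0(3L)=33$, the curve
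lies on no quadric and on exactly a pencil of cubics. These cubics are
irreducible, so they cut out a surface $S$ of degree $9$, with
$\omega_S=\O_S(1)$ and sectional arithmetic genus $10$. Condition (c) of
Proposition \ref{p:net} holds with $D=0$.

Let $S_0$ be a component of $S$ containing $C$, with its reduced
structure, and let $d\leq9$ be its degree. By \eqref{eq:genus}, its
general hyperplane section cannot have $15$ singular points, and cannot
dominate $C$. So $S_0$ is smooth at the general point of $C$, and (b)
holds.

The curve $C$ therefore lifts to the normalization $S'$ of $S_0$. No
section of $\O_{S'}(1)$ vanishes on $C$, because $\deg C>d$. Hence
$h^0(\O_{S'}(1))=5$, and restriction to a general hyperplane section
gives $h^0(\O_{S'}(2))\leq5+(2d+1)$. As $S_0$ lies on no quadric, we get
$d\geq5$. So $S_0$ is the only component of $S$ containing $C$, and it
has multiplicity one. Since $S$ has no embedded components, (a) follows.

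Thus $\sH_{13,9}$ has a $0$-dimensional family of extensions, and
Theorem \ref{thm:main} applies.
\end{proof}

\section{Extensions in genus 15}\label{S:15}

In this section $k\in\{7,8,9\}$ and $f\in\sH_{15,k}$ is general. We take
a general effective divisor $D$ of degree $9-k$ on $C$, and set
\[
 L=K_C-A-D,\qquad \deg L=19 .
\]
The choice of $D$ will provide the parameters needed for uniruledness.

\begin{lem}\label{l:g211}
The curve $C$ has no $g^2_{11}$. In particular $h^0(L)=7$, and $L$ is
very ample.
\end{lem}

\begin{proof}
By Pflueger \cite{Pf}, on a general $k$-gonal curve $W^2_{11}$ is empty
provided that $\rho(15,2-i,11)-ik<0$ for $i=0,1,2$, where $\rho$ is the
Brill--Noether number. These numbers are $-3$, $5-k$ and $11-2k$. So
$h^0(A+D+x+y)=2$ for all $x,y\in C$, and the last assertion follows from
Riemann--Roch.
\end{proof}

For $k=9$ the next statement is contained in \cite{BV}.

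\begin{prop}\label{p:quadrics}
The curve $C\subset\P^6$ lies on exactly four independent quadrics. They
cut out a surface $S$, which is smooth at the general point of $C$.
\end{prop}

\begin{proof}
There are at least four quadrics, since $h^0(2L)=24$. Hence the
assertion is an open condition on the pair $(C,A+D)$. The space of
pencils of given degree on curves of given genus, base points allowed,
is irreducible \cite{AC}. So the pairs with $k=7$ are limits of those
with $k=8,9$, and we may assume $k=7$. We degenerate to a reducible
curve.

\smallskip
\emph{The curve.} Let $f_1:C_1\to\P^1$ be a general simple cover of
genus $3$ and degree $4$, with line bundle $A_1$. Let $C_2$ be a general
curve of bidegree $(3,4)$ on a smooth quadric. It has genus $6$ and a
simple triple cover $f_2:C_2\to\P^1$, with line bundle $A_2$ such that
$K_{C_2}-A_2$ is the hyperplane bundle. We may assume that $f_1$ and
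$f_2$ have no common branch point. Let $D$ be a general divisor of
degree $2$ on $C_2$. Then
\[
 M=K_{C_2}-A_2-D
\]
is a base point free pencil of degree $5$. Let $\beta_1,\beta_2$ be a
basis of $H^0(M)$.

The curve $E=C_1\times_{\P^1}C_2$ is irreducible, because $3$ and $4$
are coprime. Choose seven general points on $E$, and let $P_i$ be the
divisor of their images in $C_i$. Gluing $C_1$ to $C_2$ at these points,
we get a nodal curve $C_0$ of genus $15$ with a map of degree $7$ to
$\P^1$. Smoothing the nodes as in \eqref{eq:plumb}, we see that this map
is a limit of simple covers.

On $C_0$ one has $h^0(A+D)=2$, so $L=\omega_{C_0}(-A-D)$ has $7$
sections. Its restrictions are
\[
 L_1=K_{C_1}-A_1+P_1,\qquad L_2=M+P_2,
\]
with $h^0(L_1)=5$ and $h^0(L_2)=7$. As $h^0(K_{C_1}-A_1)=0$, restriction
identifies $H^0(L)$ with $H^0(L_2)$. Since $P_2$ is general,
$H^0(\O_{C_2}(P_2))$ has a basis $\phi_0,\phi_1$, where $\phi_0$ has
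divisor $P_2$ and $\phi_1$ vanishes at no point of $P_2$. Set
\[
 x_i=\beta_i\phi_0,\qquad y_i=\beta_i\phi_1,\qquad i=1,2 .
\]
The sections vanishing on $C_1$ are spanned by $x_1,x_2$. So $C_1$ is
embedded by the complete series $|L_1|$ in $\Pi=\{x_1=x_2=0\}\cong\P^4$.

\smallskip
\emph{The quadrics of $\Pi$.} The bundle $L_1$ is general of degree $7$.
So $L_1=K_{C_1}+Z$, with $Z$ effective of degree $3$ and $h^0(Z)=1$. The
divisor $Z$ spans a line $\Lambda$. The curve $C_1$ is projectively
normal, hence lies on exactly three independent quadrics of $\Pi$, and
they contain $\Lambda$.

Moreover $C_1$ lies on no surface of degree $3$. Indeed, the $2\times3$
matrix defining such a surface would decompose $L_1$ as the sum of a
pencil and a net. As $C_1$ is not hyperelliptic, the net would be
$|K_{C_1}|$ and the pencil would be $|Z|$. Therefore two of the quadrics
cut out an integral quartic surface. By degree, the three quadrics cut
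out the reduced complete intersection $C_1\cup\Lambda$.

\smallskip
\emph{The quadrics of $\P^6$.} Let $I$ be the kernel of
$\Sym^2H^0(L)\to H^0(2L)$ on $C_0$. An element of $I$ which vanishes on
$\Pi$ has the form $x_1l_1+x_2l_2$, with $\beta_1l_1+\beta_2l_2=0$ on
$C_2$. By the base point free pencil trick, it is a multiple of
\[
 Q=x_1y_2-x_2y_1 .
\]
Hence $\dim I\leq4$. By semicontinuity equality holds, so $I$ is the
limit of the spaces of quadrics of the nearby smooth curves. It is
spanned by $Q$ and by lifts of the three quadrics above. Thus its base
locus $S$ satisfies $S\cap\Pi=C_1\cup\Lambda$.

At a point of $\Pi$ where $(y_1,y_2)\neq(0,0)$, the differential of $Q$
is non-zero and vanishes on $\Pi$. This holds at the general point of
$C_1$, because it holds at the nodes of $C_0$. We claim that it holds at
the general point of $\Lambda$ as well. Otherwise
$y_i|_{C_1}=\zeta\omega_i$, where $\zeta$ is an equation of $Z$ and
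$\omega_1,\omega_2\in H^0(K_{C_1})$ are not both zero. Then
\[
 \omega_1\beta_2-\omega_2\beta_1\in H^0(K_{C_1})\otimes H^0(M)
\]
vanishes at our seven general points of $E$. This space has dimension
$6$, so the section vanishes on all of $E$. Hence $\beta_1/\beta_2$ is
constant on the fibres of $f_2$. This is absurd, because $3$ does not
divide $5$.

So $S$ is smooth of dimension $2$ at the general points of $C_1$ and of
$\Lambda$. A component of $S$ of dimension at least $3$ would meet $\Pi$
in dimension at least $1$, and so it would contain $C_1$ or $\Lambda$.
Therefore $S$ is a surface. Both properties pass to the nearby smooth
curves, and this ends the proof.
\end{proof}

\begin{thm}\label{thm:16}
The spaces $\sH_{16,7}$ and $\sH_{16,8}$ are uniruled. The space
$\sH_{16,9}$, of dimension $45$, has Kodaira dimension at most $43$.
\end{thm}

\begin{proof}
The surface $S$ of Proposition \ref{p:quadrics} has degree $16$,
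sectional arithmetic genus $17$, and $\omega_S=\O_S(1)$. So conditions
(a) and (c) of Proposition \ref{p:net} hold. Assume that (b) fails. By
\eqref{eq:genus} and the Riemann--Hurwitz formula, the general
hyperplane section of $S_0$ is then birational to $C$. It spans a $\P^5$
and has degree at most $16$, so $C$ has a $g^5_{16}$. The residual
series is a $g^3_{12}$, which contradicts Lemma \ref{l:g211}.

Letting $D$ vary, we see that $\sH_{15,k}$ has a $(9-k)$-dimensional
family of extensions. We conclude by Theorem \ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:16}
\leavevmode
\begin{enumerate}
\item[(i)] For every $k$ with $2\leq k\leq9$, the locus of $k$-gonal
curves in $\sM_{16}$ is uniruled.
\item[(ii)] The space $\sH_{16,9}$ is neither uniruled nor of general
type.
\end{enumerate}
\end{cor}

\begin{proof}
(i) For $k\leq8$, the space $\sH_{16,k}$ maps generically finitely onto
the $k$-gonal locus. It is unirational for $k\leq6$ by \cite{AC,Ge}, and
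uniruled for $k=7,8$ by Theorem \ref{thm:16}. The case $k=9$ is the main
theorem of \cite{FV}.

(ii) The inequality $\kappa(\sH_{16,9})\geq0$ is a result of Farkas
\cite{F1}, which we quote in the form stated in the introduction of
\cite{FV}. The upper bound is Theorem \ref{thm:16}.
\end{proof}

\end{document}
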